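\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,fullpage}

\title[A Short Construction of Noncommutative Instanton Moduli]{A Short Construction of the Instanton Moduli Space of a Toric Noncommutative Four-Manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ind}{Index}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\newcommand{\D}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\n}{\nabla}
\newcommand{\ep}{\epsilon}
\newcommand{\Om}{\Omega}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
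\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\qq}{\mathsf{q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Brain, Landi and van Suijlekom that the irreducible instantons on a toric noncommutative four-manifold $M_\theta$ form a smooth Hausdorff manifold of the classical dimension. The analysis of the deformation is reduced to one Sobolev inequality, which follows from the classical embedding theorem by changing the phases of Fourier components. The proof works in every rank and needs no spin structure. We make explicit a condition on the Weyl curvature which the original argument uses, and show that it cannot be omitted. On $S^4_\theta$ the $\mathrm{U}(2)$ moduli space of charge $k\geq1$ is non-empty and has dimension $8k-3$.
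\end{abstract}

\maketitle
\tableofcontents
\parskip 1ex

\section{Introduction}

An isometric torus action on a compact manifold $M$ gives rise to a noncommutative manifold $M_\theta$ \cite{Rie,CL,CDV}. Brain, Landi and van Suijlekom \cite{BLS} extended to this setting the theorem of Atiyah, Hitchin and Singer \cite{AHS}. They showed that, in dimension four and under a positivity assumption on the curvature, the moduli space of irreducible $\mathrm{U}(2)$ instantons is empty or a smooth Hausdorff manifold, with dimension given by an index. The purpose of this paper is to give a short and self-contained proof of their result.

The tangent space at the basic instanton on $S^4_\theta$ had been computed earlier in \cite{LS}. Takai and Hayakawa \cite{Tak,HT} treated general $M_\theta$ by means of Green operators and the Kuranishi map, appealing to standard elliptic theory. However, a connection on $M_\theta$ which is not torus-invariant is in general a non-local operator on $M$, so that this appeal needs justification. In its place, \cite{BLS} uses a categorical deformation theory, $C^*$-norms and functional calculus, the perturbation theory of unbounded operators and a Banach--Lie structure on the gauge group.

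We need none of these tools. Multiplying the Fourier components $u_r$ of a section $u$ by arbitrary phases leaves its Sobolev norms unchanged. The classical embedding theorem therefore bounds $\sum_r|u_r(x)|$, and not only $|u(x)|$. Since the deformed product differs from the ordinary one only by phases, the Sobolev multiplication rule follows in a few lines. After this, one Fredholm operator supplies the linear theory, and one compactness lemma supplies both the injectivity of the charts and the Hausdorff property.

Several ingredients are borrowed. The plan of combining a vanishing theorem, an index and a slice is that of \cite{AHS}, and the compactness lemma is the standard one of gauge theory \cite{FU,DK}, used also in \cite{HT,BLS}. From \cite{BLS} we take the idea of treating a deformed operator as a compact perturbation of a classical one. For the vanishing theorem we use the splitting homomorphism of Connes and Dubois-Violette \cite{CDV}. Changing phases to obtain absolute convergence is a familiar device in harmonic analysis. On noncommutative tori, where $|u_r(x)|$ is constant, both absolute convergence and the multiplication rule are well known (see for example \cite[\S4]{YY}). No result of \cite{BLS,Tak,HT} is assumed.

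One point of the statement needs correction. Theorem~6.12 of \cite{BLS} (we refer throughout to the arXiv version) lists only positivity of the scalar curvature $R$ as its curvature hypothesis. Its proof takes from \cite{AHS} the value $\frac13R$ for the Weitzenb\"ock term on anti-self-dual forms, and this presupposes that $M$ is self-dual, that is, $W_-=0$. Without a further hypothesis the dimension formula is false, already for $\theta=0$ (Remark~\ref{re:weyl}). We prove the theorem whenever $\frac13R-2W_-$ is positive definite. This includes all self-dual manifolds with $R>0$. The Sobolev completions and the charts are those of \cite{BLS}.

In \S\ref{se:gauge} we express gauge theory on $M_\theta$ in terms of the twisted product. The multiplication rule and the compactness lemma are proved in \S\ref{se:sob}, and \S\ref{se:lin} deals with the linearised equations. In \S\ref{se:mod} we obtain the main result, Theorem~\ref{th:main}, and close with the example of the four-sphere.

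\section{Gauge Theory and the Twisted Product}\label{se:gauge}

This section fixes the setting. Let $M$ be a closed oriented Riemannian four-manifold with an isometric action of $\TT^N$, and let $\theta$ be a real skew-symmetric $N\times N$ matrix. All vector bundles are Hermitian and equivariant, the torus being replaced by a finite cover if necessary. We equip them with invariant unitary connections, using the Levi-Civita connection on tensors.

\subsection{The twisted product}

A smooth section is the rapidly convergent sum $u=\sum_{r\in\ZZ^N}u_r$ of its components of weight $r$. We call $u$ \emph{finite} if only finitely many of these are non-zero. Any equivariant bilinear bundle map $(u,v)\mapsto uv$, such as a tensor product, wedge product or composition, has a twisted version
\begin{equation}\label{star}
u\star v:=\sum_{r,s}\chi(r,s)\,u_rv_s,\qquad \chi(r,s):=e^{\pi\ii\,r\cdot\theta s}.
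\end{equation}
Associativity is preserved because $\chi$ is a bicharacter. Invariant connections preserve weights, so they obey the Leibniz rule for $\star$. If either factor is invariant, then $u\star v=uv$. If the pairing is scalar-valued, then
\begin{equation}\label{int}
\int_M u\star v=\int_M uv,
\end{equation}
because only terms with $r+s=0$ contribute and $\chi(r,-r)=1$.

By definition, $\A=C^\infty(M_\theta)$ and $\Om(M_\theta)$ are $C^\infty(M)$ and $\Om(M)$ with the product $\star$. The exterior derivative and the Hodge operator $*$ are undeformed. The sections of a bundle $V$ form a right $\A$-module $\Gamma^\infty(M_\theta,V)$ under $\star$, with Hermitian structure $\bar\phi\star\psi$. If $M$ is spin, with spinor bundle $\cS=\cS_+\oplus\cS_-$, then the $\star$-action of $\A$ on $L^2(M,\cS)$ and the classical Dirac operator $D$ form a spectral triple $[M_\theta]$ \cite{CL}. Its pairing with the Chern character of a projective module $\pp\A^\ell$ is the index of the chiral part of $\pp D\pp$ \cite[Ch.~IV]{Con}.

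The following lemma serves only to translate between this language and ours.

\begin{lem}\label{le:dict}
Let $\cV=\Gamma^\infty(M_\theta,V)$.
\begin{enumerate}[(i)]
\item The product $\star$ identifies $\cV\otimes_\A\Om^p(M_\theta)$ with $\Om^p(M,V)$, and left $\star$-multiplication identifies $\Om^p(M,\End V)$ with $\Hom_\A(\cV,\cV\otimes_\A\Om^p(M_\theta))$.
\item If $M$ is spin, then $\langle[M_\theta],\ch(\cV)\rangle$ is the index of the classical Dirac operator with coefficients in $V$.
\end{enumerate}
\end{lem}

\begin{proof}
An equivariant bundle is the image of an invariant orthogonal projection $\qq$ on a product bundle $M\times\CC^\ell$, where $\CC^\ell$ has an orthonormal basis of weight vectors $e_i$. For any bundle $S$, the map
$$
\Phi:\Gamma^\infty(S)^\ell\to\Gamma^\infty(\CC^\ell\otimes S),\qquad (\psi_i)\mapsto\sum_ie_i\star\psi_i,
$$
just multiplies each component of each $\psi_i$ by a phase. It is therefore bijective, is unitary in $L^2$, and commutes with equivariant operators on $S$. In particular the deformed module of $M\times\CC^\ell$ is free on the $e_i$. For a matrix-valued form $T$, the forms $T\star e_i$ are likewise the columns of $T$ up to such phases. Taking $S=\Lambda^p$ gives (i) for the product bundle, and compressing by $\qq$ gives it for $V$.

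Now write $\qq\star e_j=\sum_ie_i\star\pp_{ij}$. Associativity gives $\Phi\,\pp=\qq\,\Phi$, where the matrix $\pp$ acts by $\star$. Hence $\cV\simeq\pp\A^\ell$ and, taking $S=\cS$, the operator $\pp D\pp$ is unitarily equivalent to $\qq D\qq$. This proves (ii).
\end{proof}

\subsection{Connections and gauge transformations}

Fix a bundle $E$ of rank $n$, with invariant connection $\n_0$ of curvature $F_0$, and put $\E=\Gamma^\infty(M_\theta,E)$. Let $\D_0$ be the induced exterior derivative on $\End E$-valued forms. We write $\Om^p$ for the space of $p$-forms with values in the \emph{skew-Hermitian} endomorphisms of $E$, and $P_-:\Om^2\to\Om^2_-$ for the projection onto anti-self-dual forms.

Since $\overline{\chi(r,s)}=\chi(-s,-r)$, the pointwise adjoint is also the adjoint for $\star$. By Lemma~\ref{le:dict}, the compatible connections on $\E$ are the operators $\n_0+a\,\star$ with $a\in\Om^1$. The gauge transformations are the sections $u$ of $\End E$ with $u^*\star u=u\star u^*=1$. The covariant derivative, the curvature and the gauge action are
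\begin{equation}\label{ops}
\D_a=\D_0+[a,\,\cdot\,],\qquad F_a=F_0+\D_0a+a\star a,\qquad u\cdot a=a-(\D_au)\star u^*,
\end{equation}
where the bracket is the graded $\star$-commutator. Associativity and the Leibniz rule give, as usual,
\begin{equation}\label{ids}
\D_a^2=[F_a,\,\cdot\,],\qquad F_{a+b}=F_a+\D_ab+b\star b,\qquad F_{u\cdot a}=u\star F_a\star u^*.
\end{equation}
By \eqref{int}, the functional $\int_M\tr$ is a graded trace for $\star$, and the $L^2$ inner product on $\Om^p$ is $-\int_M\tr(\alpha\star{*\beta})$. Stokes' theorem then shows that the formal adjoint of $\D_a$ is $\D_a^*=-{*}\,\D_a{*}$.

\section{Sobolev Completions}\label{se:sob}

We now prove the estimate on which the rest depends. Let $\|u\|_k^2=\sum_{j\leq k}\|\n^ju\|_{L^2}^2$ be the classical Sobolev norm defined by the invariant connections, and let $L^2_k$ be the completion. The torus acts unitarily on $L^2_k$. Hence components of different weights are orthogonal there, and finite sections are dense. The letter $C$ denotes a constant which may change from line to line.

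\subsection{The multiplication rule}

\begin{prop}\label{pr:mult}
Let $k,p,q$ be integers with $0\leq k\leq\min(p,q)$ and $p+q\geq k+3$. Then every twisted product \eqref{star} satisfies
$$
\|u\star v\|_k\leq C\|u\|_p\|v\|_q .
$$
\end{prop}

\begin{proof}
By density we may take $u$ and $v$ to be finite. Fix $x\in M$ and a unit vector $e$ in the fibre at $x$. Choose numbers $c_r$ of modulus one with $c_r\langle e,u_r(x)\rangle=|\langle e,u_r(x)\rangle|$, and put $u'=\sum_rc_ru_r$. The classical embedding $L^2_3\subset C^0$ and orthogonality give
$$
\sum_r|\langle e,u_r(x)\rangle|=\langle e,u'(x)\rangle\leq C\|u'\|_3=C\|u\|_3,
$$
with $C$ independent of $x$. Letting $e$ run through an orthonormal basis, we obtain
\begin{equation}\label{abs}
\sup_{x\in M}\sum_r|u_r(x)|\leq C\|u\|_3 .
\end{equation}
The component of $u\star v$ of weight $t$ is $\sum_{r+s=t}\chi(r,s)u_rv_s$. Young's convolution inequality on $\ZZ^N$, applied at each point of $M$, now gives
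\begin{align*}
\|u\star v\|_0^2&\leq C\int_M\sum_t\Big(\sum_{r+s=t}|u_r||v_s|\Big)^2\\
&\leq C\int_M\Big(\sum_r|u_r|\Big)^2\sum_s|v_s|^2\leq C\|u\|_3^2\|v\|_0^2 .
\end{align*}
This proves the case $k=0$, $(p,q)=(3,0)$. The case $(p,q)=(0,3)$ is symmetric.

For $k=0$ and $p+q=3$ we interpolate. Let $L=(1+\n^*\n)^{1/2}$, so that $\|L^j\cdot\|_0$ is equivalent to $\|\cdot\|_j$. By density we may suppose that $u$ and $v$ are finite sums of eigensections of $L$. Then $f(z)=L^{p-z}u\star L^{z-p}v$ is an entire $L^2$-valued function, bounded on the strip $0\leq\mathrm{Re}\,z\leq3$. The two cases already proved give $\|f(z)\|_0\leq C\|u\|_p\|v\|_{3-p}$ on both edges of the strip. By the three lines theorem the same bound holds for $f(p)=u\star v$. The case $k=0$, $p+q>3$ follows by lowering the indices.

Finally, for $l\leq k$ the Leibniz rule writes $\n^l(u\star v)$ as a sum of twisted products of $\n^iu$ and $\n^jv$ with $i+j=l$. Since $(p-i)+(q-j)\geq3$, the case $k=0$ applies to each of them.
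\end{proof}

\begin{rem}
The corresponding argument in \cite[\S5.2]{BLS} passes through the sum $\sum_r\|u_r\|_3$, which is not controlled by $\|u\|_3$. This is why the sum in \eqref{abs} is taken pointwise.
\end{rem}

\subsection{The action of the gauge group}

Proposition~\ref{pr:mult} has two immediate consequences. Twisted multiplication by an $L^2_3$ section is bounded on $L^2_k$ for $0\leq k\leq3$, and $L^2_k(\End E)$ is a Banach $*$-algebra for $k\geq3$ (after an equivalent renorming).

We denote the $L^2_k$ completions of $\Om^p$ and $\Om^2_-$ by $\Om^p_k$ and $\Om^2_{-,k}$. Following \cite{BLS}, we take $\cC=\Om^1_3$ as the space of connections, and let $\cG$ be the closure in $L^2_4$ of the group of smooth gauge transformations. The formul{\ae} \eqref{ops} and \eqref{ids} extend by continuity. Thus $\cG$ acts continuously on $\cC$ by affine maps, and $a\mapsto F_a$ is a smooth map $\cC\to\Om^2_2$.

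The $\star$-exponential $e^\xi$ lies in $\cG$ for every $\xi\in\Om^0_4$. Indeed, for smooth $\xi$ the series converges in every $L^2_k$, and the general case follows by continuity. Conversely, any $u\in\cG$ close to $1$ equals $e^\xi$ with $\xi=\log u$ small. This $\xi$ lies in $\Om^0_4$, because $e^{\xi^*}=e^{-\xi}$ and the exponential is injective near zero.

\begin{lem}\label{le:proper}
Let $u_m\in\cG$, and suppose that $a_m\to a$ and $a_m':=u_m\cdot a_m\to a'$ in $\cC$. Then a subsequence of $(u_m)$ converges to some $u\in\cG$, and $u\cdot a=a'$.
\end{lem}

\begin{proof}
By \eqref{int} we have $\|u_m\|_0^2=n\,\mathrm{vol}(M)$. By \eqref{ops},
\begin{equation}\label{boot}
\D_0u_m=u_m\star a_m-a'_m\star u_m .
\end{equation}
Hence $\|u_m\|_{k+1}\leq C\|u_m\|_k$ for $k=0,1,2,3$, and $(u_m)$ is bounded in $L^2_4$. By Rellich's theorem a subsequence converges in $L^2_3$. Along it the right-hand side of \eqref{boot} converges in $L^2_3$, so the subsequence converges in $L^2_4$. The claim follows since $\cG$ is closed and the action is continuous.
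\end{proof}

\section{The Linearised Equations}\label{se:lin}

A connection $a\in\cC$ is an \emph{instanton} if $P_-F_a=0$. In this section we study the linearisation of this equation, together with the gauge-fixing condition $\D_a^*b=0$.

\subsection{The deformation operator}

For $a\in\cC$ put
$$
\delta_a=(\D_a^*,P_-\D_a):\Om^1_3\to\Om^0_2\oplus\Om^2_{-,2}.
$$
The operator $\delta_0$ is a classical elliptic operator with smooth coefficients, independent of $\theta$. Its index is \cite[\S6]{AHS}
\begin{equation}\label{index}
\ind\delta_0=2\int_M\ch_2(\End E)-n^2(b^0-b^1+b^-),
\end{equation}
where $\ch_2(\End E)=2n\ch_2(E)-c_1(E)^2$. Here $b^0$ and $b^1$ are Betti numbers of $M$, and $b^-$ is the dimension of the space of anti-self-dual harmonic two-forms. If $M$ is spin, the complexification of $\delta_0$ has the symbol of the Dirac operator with coefficients in $\cS_-\otimes\End E$ ({\em loc.\ cit.}). We write
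$$
K_a=\Ker\big(\D_a^*|_{\Om^1_3}\big),\qquad H^0_a=\Ker\big(\D_a|_{\Om^0_4}\big),\qquad H^1_a=\Ker\delta_a,\qquad H^2_a=\Ker\big(\D_a^*|_{\Om^2_{-,4}}\big).
$$

\begin{prop}\label{pr:hodge}
Let $a$ be an instanton. Then the spaces $H^i_a$ are finite-dimensional, and:
\begin{enumerate}[(i)]
\item $\Om^1_3=\D_a\Om^0_4\oplus K_a$;
\item $\dim H^1_a=\ind\delta_0+\dim H^0_a+\dim H^2_a$;
\item if $H^2_a=0$, then $P_-\D_a:K_a\to\Om^2_{-,2}$ is surjective.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\cH_k=\Om^1_k\oplus\Om^0_k\oplus\Om^2_{-,k}$. For $k=2,3$ consider the formally self-adjoint operator
$$
\cD_a:\cH_{k+1}\to\cH_k,\qquad\cD_a(b,\xi,\psi)=(\D_a\xi+\D_a^*\psi,\ \D_a^*b,\ P_-\D_ab).
$$
The classical elliptic operator $\cD_0$ is Fredholm of index zero. The difference $\cD_a-\cD_0$ is bounded on $\cH_k$ by Proposition~\ref{pr:mult}, and hence compact from $\cH_{k+1}$ to $\cH_k$. So $\cD_a$ is Fredholm of index zero. In the same way $\ind\delta_a=\ind\delta_0$.

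The kernel of $\cD_a$ is the same for both values of $k$. For if $h\in\cH_3$ and $\cD_ah=0$, then $\cD_0h\in\cH_3$, and so $h\in\cH_4$ by classical elliptic regularity. The image of $\cD_a$ lies in the $L^2$-orthogonal complement of the kernel in $\cH_k$. Since the index is zero, these two subspaces have the same finite codimension, so they coincide. We thus have $L^2$-orthogonal decompositions
\begin{equation}\label{hodge}
\cH_k=\Ker\cD_a\oplus\cD_a\cH_{k+1},\qquad k=2,3.
\end{equation}

As $a$ is an instanton, $P_-\D_a\D_a\xi=[P_-F_a,\xi]=0$ for $\xi\in\Om^0_4$. Hence, for $\psi\in\Om^2_{-,4}$, the form $\D_a^*\psi$ is orthogonal to every $\D_a\xi$; that is, it lies in $K_a$. It follows that $\Ker\cD_a=H^1_a\oplus H^0_a\oplus H^2_a$.

For $k=3$, Eq.~\eqref{hodge} writes each element of $\Om^1_3$ as $\D_a\xi+(\D_a^*\psi+h)$ with $h\in H^1_a$. This gives (i), the two summands being orthogonal. For $k=2$ it says that the image of $\delta_a$ is the orthogonal complement of $H^0_a\oplus H^2_a$, which gives (ii). If $H^2_a=0$, this image contains every pair $(0,\eta)$ with $\eta\in\Om^2_{-,2}$, which is (iii).
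\end{proof}

\subsection{The vanishing theorem}

On scalar anti-self-dual two-forms, the classical Weitzenb\"ock formula \cite[Appendix~C]{FU} reads
\begin{equation}\label{Q}
\D\D^*+\D^*\D=\n^*\n+Q,\qquad Q:=\tfrac13R-2W_-\in\End(\Lambda^2_-),
\end{equation}
where $W_-$ is the anti-self-dual part of the Weyl curvature.

\begin{prop}\label{pr:van}
If $Q$ is positive definite at every point, then $H^2_a=0$ for every instanton $a$.
\end{prop}

\begin{proof}
It is enough to prove that, for all $a\in\cC$ and $\psi\in\Om^2_{-,4}$,
\begin{equation}\label{boch}
2\|\D_a^*\psi\|_0^2\geq(Q\psi,\psi)_{L^2}-C\|P_-F_a\|_0\|\psi\|_3\|\psi\|_0,
\end{equation}
with $C$ independent of $a$ and $\psi$. Both sides are continuous in $(a,\psi)$, so we may take $a$ and $\psi$ to be finite.

Let $\cT$ be the $*$-algebra with orthonormal basis $\{U^r\}_{r\in\ZZ^N}$, product $U^rU^s=\chi(r,s)U^{r+s}$ and involution $(U^r)^*=U^{-r}$. Left and right multiplication by $U^r$ are unitary. For a finite form $v$ put $\hat v=\sum_rv_r\otimes U^r$, as in \cite{CDV}. This map preserves adjoints and $L^2$ inner products, and commutes with $\D_0$, $*$ and $Q$. It turns $\star$ into the \emph{pointwise} product of forms with values in $\End E\otimes\cT$. Consequently it turns $\D_a$ into the exterior derivative $\hat\D$ of an ordinary metric connection $\hat\n=\n_0+[\hat a,\,\cdot\,]$ on $\End E\otimes\cT$, whose curvature is $[\hat F_a,\,\cdot\,]$. All sums over weights are finite, so the infinite rank of this bundle causes no difficulty.

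Let $\varepsilon_i$ and $\iota_i$ denote exterior and interior multiplication by the members of a local orthonormal frame. From $\hat\D=\sum\varepsilon_i\hat\n_i$, $\hat\D^*=-\sum\iota_j\hat\n_j$ and $\varepsilon_i\iota_j+\iota_j\varepsilon_i=\delta_{ij}$ we get
$$
\hat\D\hat\D^*+\hat\D^*\hat\D=\hat\n^*\hat\n-\sum_{i,j}\varepsilon_i\iota_j\big(\hat\n^2_{ij}-\hat\n^2_{ji}\big).
$$
The last bracket is the sum of the Riemannian curvature and $[(\hat F_a)_{ij},\,\cdot\,]$. The former acts only on the form indices, so it contributes the same term as in \eqref{Q}. Thus
\begin{equation}\label{weitz}
(\hat\D\hat\D^*+\hat\D^*\hat\D)\hat\psi=\hat\n^*\hat\n\hat\psi+Q\hat\psi-\sum_{i,j}\varepsilon_i\iota_j\big[(\hat F_a)_{ij},\hat\psi\big].
\end{equation}
Up to a constant, $f\mapsto\sum f_{ij}\varepsilon_i\iota_j$ is the natural action of $\Lambda^2\simeq\mathfrak{so}(4)$ on forms, and on two-forms this is the adjoint action. Since $\Lambda^2_+$ and $\Lambda^2_-$ are commuting ideals, only $P_-F_a$ contributes to the last term of \eqref{weitz}. That term is therefore of the form $\hat v$, with $v$ a difference of two twisted products of $P_-F_a$ and $\psi$. By Proposition~\ref{pr:mult} its $L^2$ norm is at most $C\|P_-F_a\|_0\|\psi\|_3$.

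Now pair \eqref{weitz} with $\hat\psi$. The left-hand side gives $2\|\D_a^*\psi\|_0^2$, because $\D_a^*\psi=*\D_a\psi$ for anti-self-dual $\psi$. Discarding $\|\hat\n\hat\psi\|_0^2$ on the right leaves \eqref{boch}.
\end{proof}

\section{Moduli Spaces of Instantons}\label{se:mod}

It remains to pass from the linearised equations to the moduli space. Let $\Gamma_0\subset\cG$ be the group of locally constant scalars of modulus one. It is central and acts trivially on $\cC$. Its Lie algebra $\gamma_0\subset\Om^0_4$ has dimension $b^0=\dim\mathrm{H}^0_{\mathrm{dR}}(M_\theta)$.

\begin{defn}
A connection is \emph{irreducible} if its stabiliser in $\cG$ is $\Gamma_0$. The \emph{moduli space} $\cM$ is the subspace of $\cC/\cG$ consisting of the classes of irreducible instantons.
\end{defn}

For irreducible $a$ we have $H^0_a=\gamma_0$. Indeed, if $\D_a\xi=0$ then $\D_ae^{t\xi}=0$, so that $e^{t\xi}$ fixes $a$ by \eqref{ops}. Hence $e^{t\xi}\in\Gamma_0$ for all real $t$, and $\xi\in\gamma_0$.

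\subsection{Charts and dimension}

Let $B_\ep=\{b\in K_a:\|b\|_3<\ep\}$ and $\cO_{a,\ep}=a+B_\ep$.

\begin{lem}\label{le:slice}
Let $a$ be an irreducible instanton. For all sufficiently small $\ep>0$:
\begin{enumerate}[(i)]
\item there are an open set $\mathcal N\supset\cO_{a,\ep}$ in $\cC$ and a smooth retraction $\rho:\mathcal N\to\cO_{a,\ep}$ which sends each connection to a gauge equivalent one;
\item every point of $\cO_{a,\ep}$ is irreducible, and $\cO_{a,\ep}\to\cC/\cG$ is a homeomorphism onto an open set.
\end{enumerate}
\end{lem}

\begin{proof}
Let $X$ be a closed complement of $\gamma_0$ in $\Om^0_4$, and define
$$
\Psi:X\times K_a\to\cC,\qquad\Psi(\xi,b)=e^\xi\cdot(a+b).
$$
This map is smooth, being composed of the exponential series and continuous multilinear maps. Its derivative at the origin is $(\xi,b)\mapsto b-\D_a\xi$, which is bijective by Proposition~\ref{pr:hodge}(i) and the equality $H^0_a=\gamma_0$. By the inverse function theorem there is an open neighbourhood $\cU$ of $0$ in $X$ such that, for all small $\ep$, the map $\Psi$ is a diffeomorphism of $\cU\times B_\ep$ onto an open set $\mathcal N$. Setting $\rho(\Psi(\xi,b))=a+b$ proves (i).

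If $B\subset B_\ep$ is open, then $a+B$ has the same $\cG$-saturation as the open set $\Psi(\cU\times B)$. So the map in (ii) is open. The remaining assertions both follow from this claim: for small $\ep$, any $u\in\cG$ which carries a point of $\cO_{a,\ep}$ into $\cO_{a,\ep}$ belongs to $\Gamma_0$.

If the claim fails, there are $u_m\notin\Gamma_0$ and $b_m,b'_m\to0$ in $K_a$ with $u_m\cdot(a+b_m)=a+b'_m$. By Lemma~\ref{le:proper}, a subsequence of $(u_m)$ converges to an element of the stabiliser $\Gamma_0$ of $a$. Dividing by this element, we may assume that $u_m\to1$. For large $m$ we can then write $u_m=e^{\xi_m+\zeta_m}$, with $\xi_m\to0$ in $X$ and $\zeta_m\in\gamma_0$. This gives $\Psi(\xi_m,b_m)=\Psi(0,b'_m)$, so eventually $\xi_m=0$. Hence $u_m\in\Gamma_0$, a contradiction.
\end{proof}

We can now prove the main theorem. The result of \cite{BLS} is the case in which $n=2$ and $M$ is spin and self-dual.

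\begin{thm}\label{th:main}
Let $M_\theta$ be a toric noncommutative four-manifold and let $\E=\Gamma^\infty(M_\theta,E)$ be a Hermitian vector bundle of rank $n$. Assume that $\frac13R-2W_-$ is positive definite, as it is when $M$ is self-dual with positive scalar curvature. More generally, it suffices that $H^2_a=0$ for every irreducible instanton $a$.

Then $\cM$ is empty or a smooth Hausdorff manifold. Its charts are given by the sets of instantons in the slices $\cO_{a,\ep}$, and
\begin{equation}\label{dim}
\dim\cM=\int_M\big(4n\ch_2(E)-2c_1(E)^2\big)-n^2(b^0-b^1+b^-)+b^0 .
\end{equation}
If $M$ is spin, then in the notation of \cite{BLS}
\begin{equation}\label{dim2}
\dim\cM=\big\langle[M_\theta],\ch(\mathrm{ad}(P_\theta))\cdot\ch(\cS_-)\big\rangle+\dim\mathrm{H}^0_{\mathrm{dR}}(M_\theta),
\end{equation}
where the first term is the pairing of $[M_\theta]$ with the module $\Gamma^\infty(M_\theta,\cS_-\otimes\End E)$.
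\end{thm}

\begin{proof}
The quotient map $\cC\to\cC/\cG$ is open, and by Lemma~\ref{le:proper} the orbit relation is closed in $\cC\times\cC$. Hence $\cC/\cG$ is Hausdorff. It is second countable because $\cC$ is. Both properties pass to $\cM$.

Let $a$ be an irreducible instanton. Then $H^2_a=0$, by Proposition~\ref{pr:van} or by assumption. By \eqref{ids}, the instantons in $\cO_{a,\ep}$ form the zero set $Z_a$ of the smooth map
$$
\cO_{a,\ep}\to\Om^2_{-,2},\qquad a+b\mapsto P_-(\D_ab+b\star b).
$$
Its derivative at $a$ is surjective by Proposition~\ref{pr:hodge}(iii), and has kernel $H^1_a$. For small $\ep$, the implicit function theorem makes $Z_a$ a smooth submanifold of $\cC$. By Proposition~\ref{pr:hodge}(ii) its dimension is $\ind\delta_0+b^0$. By Lemma~\ref{le:slice}(ii) it maps homeomorphically onto an open neighbourhood of $[a]$ in $\cM$.

Suppose that $c\in Z_{a'}$ and $u\cdot c\in Z_a$ for some $u\in\cG$. Near $c$, the transition map from $Z_{a'}$ to $Z_a$ is $c'\mapsto\rho(u\cdot c')$, with $u$ fixed and $\rho$ as in Lemma~\ref{le:slice}(i). This map is smooth, so $\cM$ is a smooth manifold of dimension $\ind\delta_0+b^0$. Eq.~\eqref{index} now gives \eqref{dim}, and Lemma~\ref{le:dict}(ii) with $V=\cS_-\otimes\End E$ gives \eqref{dim2}.
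\end{proof}

\begin{rem}\label{re:weyl}
Positivity of $R$ alone is not enough. A real anti-self-dual harmonic form $\omega$ is torus-invariant, so $\ii\omega\otimes1$ is $\star$-central and lies in $H^2_a$. Thus $\dim H^2_a\geq b^-$ for every $\theta$ and every instanton.

To see the effect on the dimension, take $\theta=0$ and let $M=S^2\times S^2$ be the product of two unit spheres, with its standard $\TT^2$-action. This is a spin manifold with $R>0$ and $b^-=1$. Let $E$ be the sum of the line bundles of bidegrees $(1,1)$ and $(-1,-1)$, so that $c_1(E)=0$ and $\int_M\ch_2(E)=2$. The trace of the curvature of an instanton on $E$ is exact and self-dual, hence zero. As $M$ is simply connected, $\cM$ is the classical moduli space of irreducible $\mathrm{SU}(2)$ instantons of charge two. This is a non-empty manifold of dimension $10$ \cite[\S4.1]{DK}, whereas \eqref{dim} and \eqref{dim2} give $16-8+1=9$.
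\end{rem}

\subsection{The example of the four-sphere}

Let $S^4=\CC^2\cup\{\infty\}$ carry the round metric and the standard action of a two-torus $T$ (a finite cover of $\TT^2$). The dimension in the next theorem is immediate from Theorem~\ref{th:main}. For the existence of instantons, \cite{BLS} appeals to the noncommutative ADHM construction of \cite{BS}. We deduce it instead from the classical torus-invariant instantons of Furuta and Hashimoto \cite{FH} (see also \cite[\S2]{War}).

\begin{thm}
Let $E$ be an equivariant Hermitian bundle of rank two on $S^4$, and let $k=\int_{S^4}\ch_2(E)$. If $k\geq1$, the moduli space of irreducible instantons on $\Gamma^\infty(S^4_\theta,E)$ is a non-empty smooth Hausdorff manifold of dimension $8k-3$. If $k\leq0$, it is empty.
\end{thm}

\begin{proof}
Here $W_-=0$ and $R>0$, while $c_1(E)$, $b^1$ and $b^-$ vanish. So Theorem~\ref{th:main} applies and gives the dimension $8k-4+1$, which is negative if $k\leq0$. It remains to show that $\cM\neq\emptyset$ for $k\geq1$.

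It is enough to find a classical $T$-invariant unitary connection on $E$ whose curvature is self-dual or anti-self-dual. Since $8\pi^2k=\|F_+\|_0^2-\|F_-\|_0^2$, the curvature is then self-dual. The parallel endomorphisms are scalar, for otherwise $E$ would split into line bundles with harmonic, and hence zero, curvature. Products with an invariant form are undeformed, so this connection is an irreducible instanton for every $\theta$.

We first check that $E$ is determined by its fibres $E_0$ and $E_\infty$, regarded as $T$-modules. Let $x$ and $y$ be the characters by which $T$ acts on the coordinate functions of $\CC^2$. The hemispheres are equivariantly contractible, so $E$ is glued from two product bundles by an equivariant map from $S^3$ to the space of unitaries $E_0\to E_\infty$. Such a map amounts to its restriction to the arc $(\cos t,\sin t)$, $0\leq t\leq\pi/2$. This restriction is a path of unitary intertwiners for $\Ker x\cap\Ker y$, whose endpoints intertwine $\Ker x$ and $\Ker y$ respectively. Each of these three spaces of intertwiners is a torsor for a product of unitary groups, and the three groups share a maximal torus. So the spaces are connected, and the inclusions of the two smaller ones are surjective on $\pi_1$. Any two such paths are therefore homotopic, as required.

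Write $E_0=\alpha+\beta$ as a sum of characters. As $E_0$ and $E_\infty$ agree on $\Ker x$ and on $\Ker y$, there are integers $l,l',m,m'$ with
$$
E_\infty=\alpha x^l+\beta x^{l'}=\alpha y^m+\beta y^{m'}.
$$
Since $k\neq0$, the bundle is not a product, and so $E_0\not\simeq E_\infty$. The characters $x$ and $y$ are independent, so we must have $\alpha x^l=\beta y^{m'}$ and $\beta x^{l'}=\alpha y^m$. It follows that $E_0=\alpha(1+x^ly^m)$ and $E_\infty=\alpha(x^l+y^m)$, with $lm\neq0$. Changing the sign of $l$ or of $m$ exchanges these two expressions, up to a common character. After twisting $E$ by a character, and reflecting in the equator if necessary, we may thus assume that
\begin{equation}\label{poles}
E_\infty=1+x^ly^m,\qquad E_0=x^l+y^m,\qquad l,m\geq1.
\end{equation}

Let $V=\CC[z,w]/(z^l,w^m)$, with $z^iw^j$ of weight $x^iy^j$, and let $B_1,B_2$ be multiplication by $z,w$. Let $W$ have an orthonormal basis $e_1,e_2$ of weights $1$ and $x^ly^m$. Define $I:W\to V$ by $Ie_1=1$ and $Ie_2=0$. Let $J:V\to W$ send $z^{l-1}w^{m-1}$ to $e_2$ and all other monomials to zero. Then $[B_1,B_2]+IJ=0$, and we have an equivariant complex of bundles over $\CC^2$,
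$$
xyV\xrightarrow{\ \sigma\ }xV\oplus yV\oplus W\xrightarrow{\ \tau\ }V,
$$
given at the point $(\zeta_1,\zeta_2)$ by
$$
\sigma=(B_2-\zeta_2,\ \zeta_1-B_1,\ J)^{\mathrm t},\qquad\tau=(B_1-\zeta_1,\ B_2-\zeta_2,\ I).
$$
At every point $\sigma$ is injective and $\tau$ is surjective. Away from the origin this holds because $B_1$ and $B_2$ are nilpotent, and at the origin it holds by the choice of $I$ and $J$.

For data with these properties, Donaldson's theorem \cite{Don} provides a unique Hermitian metric on $V$ such that $[B_1,B_1^*]+[B_2,B_2^*]+II^*-J^*J=0$. The ADHM construction \cite[\S3.3]{DK} then shows that $\Ker\tau\cap\Ker\sigma^*$, with its projected connection, extends to $S^4$ with fibre $W$ at infinity, and has anti-self-dual curvature for the complex orientation. The torus changes $B_1,B_2,I,J$ only by phases, so by uniqueness the metric on $V$ is invariant. Hence the bundle is equivariant and the connection is invariant. The fibre at the origin has character
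$$
W-(1-x)(1-y)V=1+x^ly^m-(1-x^l)(1-y^m)=x^l+y^m.
$$
By \eqref{poles} this bundle is equivariantly isomorphic to $E$, which completes the proof.
\end{proof}

\end{document}
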